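\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Ci}{\mathbb{C}_\infty}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\dz}{\mathrm{d}z}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
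\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The span of non-Archimedean Poincar\'e series]
{Non-Archimedean Poincar\'e series span the doubly cuspidal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the space spanned by the Poincar\'e series that Kurihara, and later Berger-Guesneau and Papikian, attached to geodesics on the Bruhat--Tits tree. For every lattice over a local field of positive characteristic, every weight $2k\geqslant 4$ and every type, it is exactly the space of doubly cuspidal forms. For the principal congruence subgroups of $\GL_2(\Fq[T])$, this replaces the known lower bound $(2k-1)(g-1)+kc$ by the exact dimension $(2k-1)(g-1)+(2k-2)c$, and we give an explicit basis. We also give a criterion for the series with prescribed exponents to span. In particular, the analogue of Katok's theorem on closed geodesics holds for all lattices if and only if the characteristic does not divide $\binom{2k-2}{k-1}$. Finally, we show that the first conjecture of Berger-Guesneau and Papikian on vanishing orders holds in weight $4$ and in no higher weight, and we give counterexamples to the second in every weight.
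\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation and background}

A basic question about a family of Poincar\'e series is which cusp forms it produces. Over the complex numbers, the answer is usually that it produces all of them. This is so for the series of rational functions with simple poles on the limit set, which were studied by Bers and Kra \cite{Bers,Kra}. It is also so for the series attached to the closed geodesics of a hyperbolic surface of finite area, by a theorem of Katok \cite{Katok}; Goldman and Millson \cite{GM} later gave a homological approach to this theorem.

\noindent In the non-Archimedean setting, Kurihara \cite{Kurihara} attached Poincar\'e series to finite configurations of geodesics on the Bruhat--Tits tree. He proved that they span the automorphic forms for torsion-free discrete cocompact subgroups of $\PGL_2(\mathbb{Q}_p)$. Berger-Guesneau and Papikian \cite{BGP} carried the construction over to Drinfeld modular forms, and obtained the same conclusion for unit groups of quaternion orders over $\Fq(T)$, with $q$ odd.

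\noindent For groups with cusps the question remained open. Let $g$ and $c$ be the genus and the number of cusps of the principal congruence subgroup $\Gamma(\fn)$ of $\GL_2(\Fq[T])$. For $k\geqslant2$, \cite[Theorem 5.1.1]{BGP} provides a family $\mathcal{P}$ of
\[
(2k-1)(g-1)+kc
\]
linearly independent Poincar\'e series of weight $2k$ for $\Gamma(\fn)$. The same paper makes two conjectures on orders of vanishing at the cusps, the second of which would identify the span of $\mathcal{P}$ with the forms vanishing to order at least $k$ at every cusp. Our aim is to find the span of the Poincar\'e series for an arbitrary lattice, and to decide these conjectures. The relevant order of vanishing turns out to be $2$ in all weights.

\subsection*{Notation}

Let $q$ be a power of a prime $p$; we allow $p=2$ except in \S\ref{subsecGammaN} and \S\ref{secOrders}. Put $A\coloneqq\Fq[T]$, $G\coloneqq\GL_2(A)$, $\pi\coloneqq1/T$ and $F_\infty\coloneqq\Fq(\!(\pi)\!)$, with ring of integers $\mathcal{O}_\infty$ and $|T|=q$. Let $\Ci$ be a completed algebraic closure of $F_\infty$, and let $\Omega\coloneqq\Ci\setminus F_\infty$. The distance from $z\in\Omega$ to $F_\infty$ is written $|z|_i$.

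\noindent We view the vertices of the Bruhat--Tits tree $\cT$ as the closed discs of $F_\infty$, and its ends as the points of $\PP(F_\infty)$. We write $v_n$ for the disc $|x|\leqslant q^n$, $\lambda\colon\Omega\to\cT(\mathbb{R})$ for the building map, and $d(\cdot,\cdot)$ for the distance. To the geodesic $[a\to b]$ with ends $a\neq b$ corresponds the $1$-form
\[
s(z;a,b)\coloneqq\Big(\frac1{z-b}-\frac1{z-a}\Big)\dz ,
\]
where $1/(z-\infty)=0$.

\noindent By a \emph{lattice} we mean a discrete subgroup $\Gamma\subset\GL_2(F_\infty)$ with $\det\Gamma\subset\Fq^\times$ and $\sum_v1/\#\Gamma_v<\infty$, where $v$ runs over the vertices of $\Gamma\backslash\cT$ and $\Gamma_v$ is the stabilizer. Examples are the groups commensurable with $G$, the quaternionic groups of \cite{BGP}, and their analogues over other global function fields. Throughout, we fix a lattice $\Gamma$ and integers $k\geqslant2$ and $l$. We let $\Gamma$ act on $k$-forms $\omega=f(z)(\dz)^k$, and define an averaging operator, by
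\[
\gamma\omega\coloneqq(\det\gamma)^{-l}(\gamma^{-1})^*\omega,
\qquad
\Theta\omega\coloneqq\sum_{\gamma\in\Gamma}\gamma\omega .
\]
Convergence always means that the terms tend to $0$ uniformly on each affinoid of $\Omega$. We identify $f$ with $\omega$. The invariant $k$-forms that vanish to order at least $n$ at all cusps then make up the space $M^n_{2k,k+l}(\Gamma)$ of Drinfeld modular forms of weight $2k$ and type $k+l$ (see \S\ref{subsecLattices}), which we abbreviate to $M^n$. The elements of $M^2$ are called \emph{doubly cuspidal}. If $\Gamma$ is cocompact, $M^n$ is the whole space of modular forms.

\noindent Let $\mathbf{k}=(k_1,\ldots,k_r)$ be positive integers with sum $k$. As in \cite{BGP}, a \emph{Poincar\'e series with exponents $\mathbf{k}$} is a convergent series
\begin{equation}\label{eqPS}
\sum_{[\gamma]\in\Gamma/H}\gamma s,
\qquad s=\prod_{i=1}^rs(z;a_i,b_i)^{k_i},
\end{equation}
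where the pairs $\{a_i,b_i\}$ are distinct, and $H\subset\Gamma$ is a subgroup that fixes every $a_i$ and $b_i$ and on which $\det^l$ is trivial.

\subsection*{Main results}

Our first result identifies the span.

\begin{theorem*}[Theorem \ref{thmSpan}]
For every lattice $\Gamma$, every $k\geqslant2$ and every $l$, the Poincar\'e series span exactly $M^2_{2k,k+l}(\Gamma)$.
\end{theorem*}

\noindent There is no assumption on torsion, arithmeticity or cocompactness. For $\Gamma(\fn)$ the result can be made explicit.

\begin{theorem*}[Theorem \ref{thmBasis}]
Let $q$ be odd. The Poincar\'e series of weight $2k$ for $\Gamma(\fn)$ span a space of dimension
\[
(2k-1)(g-1)+(2k-2)c .
\]
A basis is obtained by adding to $\mathcal{P}$ an explicit set of $k-2$ Poincar\'e series for each cusp.
\end{theorem*}

\noindent Thus the bound of \cite{BGP} is sharp only for $k=2$. We next ask which exponents suffice. The answer is governed by the following condition on $\mathbf{k}$ and $p$:
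\begin{itemize}
\item[\textbf{(R)}] \emph{for indeterminates $a_i,b_i$ over $\mathbb{F}_p$, the form $\prod_{i=1}^r\big((z-a_i)(z-b_i)\big)^{-k_i}\dz$ has a nonzero residue.}
\end{itemize}

\begin{theorem*}[Theorem \ref{thmExponents}]
If \textnormal{\textbf{(R)}} holds, the Poincar\'e series with exponents $\mathbf{k}$ already span $M^2$. The converse is true whenever some vertex has trivial stabilizer, for instance for $\Gamma=\Gamma(\fn)$.
\end{theorem*}

\noindent Condition \textbf{(R)} holds if some $k_i$ equals $1$, so two geodesics are always enough. For $r=1$ it says that $p\nmid\binom{2k-2}{k-1}$. We show that in this case closed geodesics suffice, which is the analogue of Katok's theorem.

\noindent Finally we turn to the two conjectures, which are recalled in \S\ref{secOrders}.

\begin{theorem*}[Theorem \ref{thmOrders} and Corollary \ref{corConj}]
Let $q$ be odd and $\deg\fn\geqslant1$. The series
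\[
\sum_{\gamma\in\Gamma(\fn)}\gamma^*\big(s(z;\infty,0)^{k-1}s(z;1,-1)\big)
\]
vanishes at $\infty$ to order exactly $2$ if $k$ is odd, and exactly $3$ if $k$ is even. Conjecture \textnormal{5.1.11} of \cite{BGP}, which predicts order at least $k+1$ here, is true for $k=2$ and false for every $k\geqslant3$. Conjecture \textnormal{5.1.12} of \cite{BGP} is false for every $k\geqslant2$.
\end{theorem*}

\begin{remark*}
The proof of Theorem \ref{thmSpan} rebuilds a cusp form from its residues along the edges of $\cT$. It is modelled on Teitelbaum's description of cusp forms for arithmetic groups by harmonic cocycles and the Steinberg module \cite{Teitelbaum}; see \cite{Bockle} for the doubly cuspidal forms in that description, and \cite{BoGrPe} for groups with torsion. The proof of Theorem \ref{thmExponents} uses an analogue of the Eichler integrals of Bers and Kra and, for $r=1$, a Zariski closure argument in the spirit of \cite{GM}. We prove the versions of these tools that we need.
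\end{remark*}

\section{Lattices and residues}

\subsection{Lattices}\label{subsecLattices}

The vertex stabilizers in $\Gamma$ are finite, and $d(v,\gamma v)$ is even for $\gamma\in\Gamma$. Our statements about general lattices are invariant under conjugation in $\GL_2(F_\infty)$, so we may change the coordinate $z$ when convenient.

Put $\Gamma^1\coloneqq\Gamma\cap\SL_2(F_\infty)$. For $x\in\PP(F_\infty)$, let $\Gamma_x$ be the stabilizer of $x$ and $U_x$ its subgroup of unipotent matrices, and let $\cC\coloneqq\{x:U_x\neq1\}$. A matrix is \emph{hyperbolic} if its eigenvalues have different absolute values. Let $\cS\subset\PP(F_\infty)$ be the set of fixed points of the hyperbolic elements of $\Gamma^1$. The following facts are known (see \cite{Serre,Lubotzky}); we include the short proof.

\begin{lemma}\label{lemLattice}\hfill
\begin{enumerate}
\item[\textnormal{(i)}] For $x\in\cC$, the index $[\Gamma_x:U_x]$ divides $(q-1)^2$. If $\infty\in\cC$, then $U_\infty$ is the group of translations by a discrete cocompact subgroup $\fb\subset F_\infty$.
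\item[\textnormal{(ii)}] The set $\Gamma\backslash\cC$ is finite, and $\cT$ is covered by the $\Gamma$-translates of a finite subgraph and of finitely many half-lines with ends in $\cC$.
\item[\textnormal{(iii)}] The group $\Gamma^1$ is Zariski dense in $\SL_2$, its non-hyperbolic elements have trace in $\Fq$, and $\cS$ is dense in $\PP(F_\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\infty\in\cC$. The group $\fb$ is discrete; let $\rho$ be the least absolute value of its nonzero elements. If an element of $\Gamma_\infty$ has diagonal entries $a,d$, then $(a/d)\fb=\fb$. So $a/d$ permutes the finitely many elements of $\fb$ of absolute value $\rho$, and is a root of unity. As $ad\in\Fq^\times$, we get $a,d\in\Fq^\times$. This gives the assertion on the index.

For a vertex $v$, conjugate $\Gamma_v$ into $\GL_2(\mathcal{O}_\infty)$ by a matrix taking $v$ to $v_0$, and let $\Gamma_v^+$ be the kernel of reduction modulo $\pi$. It is a finite $p$-group, and a nontrivial finite $p$-subgroup of $\Gamma$ lies in $U_x$ for a unique $x\in\cC$. The sets $B_x\coloneqq\{v:1\neq\Gamma_v^+\subset U_x\}$ are therefore disjoint, and $\gamma B_x=B_{\gamma x}$. The set $B_\infty$ consists of the discs of radius at least $q\rho$; call those of radius $q\rho$ its boundary vertices, and similarly for each $B_x$. The stabilizer of a boundary vertex lies in $\Gamma_x$ and has order at most $q^2(q-1)^2$. The stabilizer of a vertex outside all the $B_x$ embeds in $\GL_2(\Fq)$. Since $\Gamma$ is a lattice, the vertices of these two kinds form finitely many orbits. Hence $\Gamma\backslash\cC$ is finite and $\fb$ is cocompact. Every edge either contains such a vertex, or lies on the half-line from a boundary vertex of some $B_x$ to $x$. This proves (i) and (ii).

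Zariski density is the Borel--Wang density theorem \cite[Chapter II, \S4]{Margulis}. A non-hyperbolic element of $\Gamma^1$ generates a bounded group, so it has finite order and its trace lies in $\Fq$. In particular $\cS\neq\emptyset$. The geodesics with ends in $\cS$ form a $\Gamma$-stable subtree. If $\cS$ were not dense, this subtree would be proper, and infinitely many vertices of $\cT$ would have the same nearest vertex $v$ on it. An element of $\Gamma$ taking one of them to another must fix $v$. They would thus give infinitely many orbits with stabilizers of order at most $\#\Gamma_v$, which is impossible.
\end{proof}

The \emph{cusps} of $\Gamma$ are the elements of $\Gamma\backslash\cC$. If $\infty\in\cC$, put
\[
e_\fb(z)\coloneqq z\prod_{0\neq b\in\fb}\Big(1-\frac zb\Big),
\qquad
t(z)\coloneqq\frac1{e_\fb(z)}=\sum_{b\in\fb}\frac1{z+b}.
\]
The function $e_\fb$ is additive. An invariant holomorphic form $f(z)(\dz)^k$ \emph{vanishes to order at least $n$ at $\infty$} if $f=\sum_{m\geqslant n}c_m(f)t^m$ for $|z|_i$ large. The other cusps are treated by moving them to $\infty$. This defines $M^n$, in agreement with \cite[\S4]{BGP}.

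\subsection{Rational $k$-forms}

Let $V$ be the space of regular $(1-k)$-forms on $\PP$ over $\Ci$. We identify $P(z)(\dz)^{1-k}\in V$ with the polynomial $P$, which has degree at most $2k-2$. Let $\Gamma$ act on $(1-k)$-forms by $\gamma P\coloneqq(\det\gamma)^l(\gamma^{-1})^*P$, and let $N$ be the dual representation of $V$. A rational $k$-form $\omega$ has at each point $x$ a residue
\[
\res_x\omega\in N,\qquad(\res_x\omega)(P)\coloneqq\Res_x(P\omega),
\]
and $\res_{\gamma x}(\gamma\omega)=\gamma\res_x\omega$.

Let $1\leqslant j\leqslant2k-1$. Denote by $N_x^j\subset N$ the annihilator of the elements of $V$ that vanish to order at least $j$ at $x$. It has dimension $j$, and $N_x^{2k-1}=N$. For an infinite set $S\subset\PP(F_\infty)$, let $\cR^j(S)$ be the space of rational $k$-forms whose poles lie in $S$ and have order at most $j$. Put $\cD^j(S)\coloneqq\bigoplus_{x\in S}N_x^j$, and write its elements as $\sum[x]\otimes n_x$. There is an exact sequence
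\begin{equation}\label{eqExact}
0\longrightarrow\cR^j(S)\xrightarrow{\ \res\ }\cD^j(S)\xrightarrow{\ \Sigma\ }N\longrightarrow0,
\end{equation}
where $\Sigma$ is the sum. To see this, replace $S$ by a finite subset with at least $2k-1$ elements. Then $\Sigma$ is onto, and $\Sigma\circ\res=0$ by the residue theorem. The map $\res$ is injective, because $\res_x\omega$ determines the principal part at $x$ and there are no nonzero regular $k$-forms. Finally $\dim\cR^j(S)=j\#S-(2k-1)$. We use \eqref{eqExact} to regard $\cR^j(S)$ as a subspace of $\cD^j(S)$.

A nonzero rational $k$-form has at least $2k$ poles, counted with multiplicity. By induction on the number of poles, $\cR^1(S)$ is therefore spanned by the products $\prod_{i=1}^ks(z;a_i,b_i)$ with $2k$ distinct endpoints in $S$.

\subsection{Residues along edges}

For $\omega=f(z)(\dz)^k$ put $\|\omega\|(z)\coloneqq|f(z)|\,|z|_i^k$. Then $\|\gamma\omega\|(\gamma z)=\|\omega\|(z)$. For a product $s$ as in \eqref{eqPS}, one has
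\begin{equation}\label{eqNorm}
\log_q\|s\|(z)=-\sum_{i=1}^rk_i\,d\big(\lambda(z),[a_i\to b_i]\big)
\end{equation}
by \cite[Proposition 2.2.2]{BGP}, whose proof is valid for all $q$.

For an oriented edge $e$ from $e^-$ to $e^+$, let $W(e)\subset\PP(F_\infty)$ be the set of ends of the half-lines that begin with $e$. Let $\omega$ be a holomorphic $k$-form on $\Omega$. If $W(e)$ is the disc with centre $x$ and radius $q^n$, define $(\res_e\omega)(P)$ to be the coefficient of $(z-x)^{-1}\dz$ in the Laurent expansion of $P\omega$ on $q^n<|z-x|<q^{n+1}$. For the opposite edge, change the sign. The map $\omega\mapsto\res_e\omega\in N$ is continuous, and
\[
\res_e\omega=\sum_{x\in W(e)}\res_x\omega
\]
for rational forms with poles in $\PP(F_\infty)$. Such forms are dense among the holomorphic ones \cite[Chapter 2]{FvdP}. Hence $\res_e\omega$ is always finitely additive as a function of $W(e)$, and
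\begin{equation}\label{eqHarmonic}
\res_{\gamma e}(\gamma\omega)=\gamma\res_e\omega,
\qquad
\sum_{e^+=v}\res_e\omega=0\quad\text{for each vertex }v.
\end{equation}
For arithmetic groups the next lemma goes back to \cite{Teitelbaum}.

\begin{lemma}\label{lemResidues}\hfill
\begin{enumerate}
\item[\textnormal{(i)}] If $\omega\in M^1$ and $\res_e\omega=0$ for all $e$, then $\omega=0$.
\item[\textnormal{(ii)}] Outside finitely many $\Gamma$-orbits of edges, $\res_e$ vanishes on $M^1$.
\end{enumerate}
In particular, $M^1$ is finite-dimensional.
\end{lemma}

\begin{proof}
(i) Write $\omega=f(z)(\dz)^k$. If $\infty\in\cC$, then $|e_\fb(z)|$ grows faster than any power of $|z|$ as $|z|=|z|_i\to\infty$. So $\|\omega\|$ is bounded over each half-line ending in $\cC$. By Lemma \ref{lemLattice}(ii), $\|\omega\|\leqslant C$ on $\Omega$ for some constant $C$.

Let $\rho=q^{-n-1/2}$ with $n\geqslant1$. The affinoid $\{|z|\leqslant\rho^{-1},\ |z|_i\geqslant\rho\}$ is a closed disc with finitely many holes $|z-x|<\rho$, where $x\in F_\infty$. On it we have a Mittag-Leffler decomposition
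\[
f=f_\infty+\sum_x\sum_{j\geqslant1}a_{x,j}(z-x)^{-j},
\]
with $f_\infty$ holomorphic on the closed disc. Cauchy's estimates on the circles $|z|=\rho^{-1}$ and $|z-x|=\rho$ give $|f_\infty|\leqslant C\rho^k$ and $|a_{x,j}|\leqslant C\rho^{j-k}$. The vanishing of the residues gives $a_{x,j}=0$ for $j\leqslant2k-1$. Thus $|f(z)|\leqslant C\rho^k\max(1,|z|_i^{-2k})$ on the affinoid. Letting $n\to\infty$, we get $f=0$.

(ii) By Lemma \ref{lemLattice}(ii), it is enough to assume $\infty\in\cC$ and to treat the edge $e_n$ from $v_{n+1}$ to $v_n$ for large $n$. Choose $m$ with $\fb+W(e_m)=F_\infty$. For $n\geqslant m$ we have $W(e_n)=W(e_m)\oplus B$ for a subgroup $B\subset\fb$ of order $q^{n-m}$. By additivity and invariance,
\[
(\res_{e_n}\omega)(P)=(\res_{e_m}\omega)\Big(\sum_{b\in B}P(z+b)\Big).
\]
Summing the translates of a polynomial over an $\mathbb{F}_p$-line lowers its degree. The right-hand side is therefore zero once $n-m\geqslant2k-1$.
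\end{proof}

\section{Poincar\'e series}

\subsection{Convergence}

We will apply $\Theta$ also to some rational forms with poles of order greater than $k$.

\begin{lemma}\label{lemConvergence}\hfill
\begin{enumerate}
\item[\textnormal{(i)}] Let $s$ be a product as in \eqref{eqPS}, with $r\geqslant2$ and $2r$ distinct endpoints. Then $\Theta s$ converges, and its value at each point of $\Omega$ depends continuously on the endpoints. In particular $\Theta$ is defined on $\cR^1(\PP(F_\infty))$.
\item[\textnormal{(ii)}] If $\cC\neq\emptyset$, then $\Theta\omega$ converges for all $\omega\in\cR^{2k-1}(\cC)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $D$ such that each component of the complement of the closed ball of radius $D$ about $v_0$ leads to at most one of the endpoints. Each component is then missed by one of the geodesics, so \eqref{eqNorm} gives
\[
\|\gamma s\|(z)\leqslant q^{D-d(\lambda(z),\gamma v_0)}.
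\]
The same $D$ works for all nearby endpoints. As $\Gamma_{v_0}$ is finite, the series converges uniformly for $z$ in an affinoid and for endpoints near the given ones.

(ii) The set $\cC$ is infinite by Lemma \ref{lemLattice}(iii). By \eqref{eqExact}, we may assume that $\omega$ has only two poles $x,y$. We may then assume that $\omega=\ell_x^{-j}\ell_y^{j-2k}(\dz)^k$ with $1\leqslant j\leqslant2k-1$, where $\ell_x$ and $\ell_y$ are linear forms in $(z,1)$ over $F_\infty$ vanishing at $x$ and $y$. View them as row vectors. Then
\[
\gamma^*\omega=(\det\gamma)^k(\ell_x\gamma)^{-j}(\ell_y\gamma)^{j-2k}(\dz)^k.
\]
A nontrivial $u\in U_x$ can be written $I+\beta J\ell_x^{\mathsf t}\ell_x$, with $\beta\neq0$ and $J=\begin{psmallmatrix}0&1\\-1&0\end{psmallmatrix}$. We have
\[
\gamma^{-1}u\gamma=I+\beta(\det\gamma)^{-1}J(\ell_x\gamma)^{\mathsf t}(\ell_x\gamma).
\]
Since $\Gamma$ is discrete, each bounded subset of $F_\infty^2$ contains only finitely many points of the orbit $\ell_x\Gamma$, and likewise of $\ell_y\Gamma$. The pair $(\ell_x\gamma,\ell_y\gamma)$ determines $\gamma$. Hence the norms of both vectors are bounded away from $0$, and the larger one tends to infinity. On an affinoid of $\Omega$, $|\ell(z)|$ is at least a positive constant times the norm of $\ell\in F_\infty^2$. So the terms tend to $0$.
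\end{proof}

\subsection{Expansion at the cusps}

The next formula extends the one found for a special family in \cite[\S6.3]{BGP}.

\begin{proposition}\label{propExpansion}
Let $\omega\in\cR^{2k-1}(\PP(F_\infty))$, and let $H\subset\Gamma$ be a subgroup that fixes $\omega$ and contains no nontrivial unipotent element. Write $\gamma\omega=\Psi_\gamma(z)(\dz)^k$, and suppose that $f=\sum_{[\gamma]\in\Gamma/H}\Psi_\gamma$ converges. Then $f\in M^1$. If $\infty\in\cC$, then for $n\geqslant1$
\begin{equation}\label{eqCoefficient}
c_n(f)=\sum_{[\gamma]\in U_\infty\backslash\Gamma/H}\ \sum_{x\in F_\infty}\Res_x\big(\Psi_\gamma(z)\,e_\fb(z)^{n-1}\dz\big).
\end{equation}
If all poles of $\omega$ have order at most $2k-2$, then $f\in M^2$.
\end{proposition}

\begin{proof}
Invariance is clear, so it suffices to study $f$ at a cusp, which we take to be $\infty$. As $(\dz)^k$ has a pole of order $2k$ at $\infty$, each $\Psi_\gamma$ vanishes there. Its partial fraction decomposition can be written
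\[
\Psi_\gamma(z)=\sum_{x\in F_\infty}\Res_{y=x}\frac{\Psi_\gamma(y)\,\mathrm{d}y}{z-y}.
\]
Summing over translates gives $\sum_{b\in\fb}\Psi_\gamma(z+b)=g_\gamma(e_\fb(z))$, where
\[
g_\gamma(w)\coloneqq\sum_{x\in F_\infty}\Res_{y=x}\frac{\Psi_\gamma(y)\,\mathrm{d}y}{w-e_\fb(y)}.
\]
This rational function vanishes at $w=\infty$, and its poles lie in the compact set $e_\fb(F_\infty)$. The group $U_\infty$ acts freely on $\Gamma/H$, so $f(z)=\sum g_\gamma(e_\fb(z))$, the sum being over $U_\infty\backslash\Gamma/H$.

For large $\rho\in q^{\mathbb{Q}}\setminus q^{\mathbb{Z}}$, the circle $|z|=\rho$ is an affinoid of $\Omega$, and $e_\fb$ maps it onto a circle $|w|=R$ with $R>\max|e_\fb(F_\infty)|$. So $\sum g_\gamma$ converges uniformly on $|w|=R$, and then on $|w|\geqslant R$ by the maximum principle. We may therefore expand term by term in $t=1/w$. This shows that $f$ vanishes at the cusp, and gives \eqref{eqCoefficient}.

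If the poles have order at most $2k-2$, then $\Psi_\gamma=O(z^{-2})$ at infinity. For $n=1$, each inner sum in \eqref{eqCoefficient} is then zero.
\end{proof}

\section{The space spanned by Poincar\'e series}

\subsection{The general case}

\begin{theorem}\label{thmSpan}
Every Poincar\'e series \eqref{eqPS} lies in $M^2$, and $\Theta(\cR^1(S))=M^2$ for every dense subset $S\subset\PP(F_\infty)$. In particular, the Poincar\'e series span exactly $M^2$.
\end{theorem}

\noindent The proof has two steps. We first write every cusp form as $\Theta\eta$ for a rational form $\eta$, allowing poles of high order at points of $\cC$. We then show that the coefficients $c_1$ at the cusps are the only obstruction to making these poles simple. For the first step, put
\[
(\cR,\cD)\coloneqq
\begin{cases}
\big(\cR^{2k-1}(\cC),\ \cD^{2k-1}(\cC)\big)&\text{if }\cC\neq\emptyset,\\[2pt]
\big(\cR^1(\PP(F_\infty)),\ \cD^1(\PP(F_\infty))\big)&\text{if }\cC=\emptyset.
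\end{cases}
\]
By Lemma \ref{lemConvergence} and Proposition \ref{propExpansion}, $\Theta$ maps $\cR$ to $M^1$.

\begin{lemma}\label{lemFinite}
Let $K\subset\Gamma$ be a finite subgroup. Then $\Sigma\colon\cD\to N$ has a $K$-equivariant linear section, and every $K$-invariant element of $\cR$ has the form $\sum_{\gamma\in K}\gamma\eta$ with $\eta\in\cR$.
\end{lemma}

\begin{proof}
By averaging over the cosets of a Sylow $p$-subgroup, we may assume that $K$ is a $p$-group. If $K$ is trivial there is nothing to prove. Otherwise $K\subset U_x$ for some $x\in\cC$, and $n\mapsto[x]\otimes n$ is an equivariant section. Moreover, \eqref{eqExact} identifies the $K$-module $\cR$ with $\bigoplus_{y\in\cC\setminus\{x\}}N$. Since $K$ permutes these summands freely, the second assertion follows.
\end{proof}

\begin{proposition}\label{propSurjective}
We have $\Theta(\cR)=M^1$.
\end{proposition}

\begin{proof}
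Let $\omega\in M^1$ and put $n_e\coloneqq\res_e\omega$. By Lemma \ref{lemFinite}, we can choose for each vertex $v$ a section $\sigma_v\colon N\to\cD$ of $\Sigma$ in such a way that $\sigma_{\gamma v}\circ\gamma=\gamma\circ\sigma_v$ for all $\gamma\in\Gamma$. Define
\[
\omega_e\coloneqq\sigma_{e^+}(n_e)-\sigma_{e^-}(n_e)\in\ker\Sigma=\cR .
\]
This rational form does not depend on the orientation of $e$, and $\omega_{\gamma e}=\gamma\omega_e$. It vanishes outside finitely many orbits of edges, by Lemma \ref{lemResidues}(ii). For one non-oriented edge $e$ in each of these orbits, use Lemma \ref{lemFinite} to write $\omega_e=\sum_{\gamma\in\Gamma_e}\gamma\eta_e$. Let $\eta\in\cR$ be the sum of these $\eta_e$. Then
\[
\Theta\eta=\sum_e\omega_e ,
\]
where $e$ runs over all non-oriented edges of $\cT$. By Lemma \ref{lemResidues}(i), it suffices to show that $\res_{e_0}\Theta\eta=n_{e_0}$ for each oriented edge $e_0$.

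Put $\chi(v)=1$ if $v$ lies on the same side of $e_0$ as $e_0^+$, and $\chi(v)=0$ otherwise. Define a linear map $\epsilon_v\colon N\to N$ by
\[
\epsilon_v(n)\coloneqq\sum_{x\in W(e_0)}(\sigma_vn)_x-\chi(v)n .
\]
Up to sign, $\epsilon_v(n)$ is the sum of the components $(\sigma_vn)_x$ for which the half-line from $v$ to $x$ crosses $e_0$. We have
\begin{equation}\label{eqEdgeTerm}
\res_{e_0}\omega_e=\big(\chi(e^+)-\chi(e^-)\big)n_e+\epsilon_{e^+}(n_e)-\epsilon_{e^-}(n_e).
\end{equation}

We claim that $\epsilon_{e^+}(n_e)\to0$ as $e$ runs over the oriented edges. Only finitely many orbits matter, so let $e=\gamma e_1$ with $e_1$ fixed, and write $\sigma_{e_1^+}(n_{e_1})$ as a finite sum $\sum[x]\otimes m_x$. Then $\pm\epsilon_{e^+}(n_e)$ is the sum of the $\gamma m_x$ for which $\gamma^{-1}e_0$ lies on the half-line from $e_1^+$ to $x$. Fix $x$, and consider the elements $\gamma$ with this property.
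\begin{itemize}
\item If $\cC\neq\emptyset$, then $x\in\cC$, and the orders of the stabilizers tend to infinity along the half-line. So there are only finitely many such $\gamma$.
\item If $\cC=\emptyset$, choose the coordinate so that $x=\infty$. Then $m_x\in N^1_\infty$ is a multiple of the linear form giving the coefficient of $z^{2k-2}$. For $\gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}$, the number $|(\gamma m_x)(z^j)|$ is thus a fixed multiple of $|a^jc^{2k-2-j}|$. Fix $z_0\in\Omega$ over $e_0$. As $\gamma$ runs over the elements considered, $|\gamma^{-1}z_0|_i=|z_0|_i/|a-cz_0|^2$ tends to infinity. Hence $(a,c)\to0$ and $\gamma m_x\to0$.
\end{itemize}
This proves the claim. We may now sum \eqref{eqEdgeTerm} over the non-oriented edges and regroup the terms by vertices:
\[
\res_{e_0}\Theta\eta=n_{e_0}+\sum_v\epsilon_v\Big(\sum_{e^+=v}n_e\Big).
\]
The inner sums vanish by \eqref{eqHarmonic}.
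\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSpan}]
The poles of the form $s$ in \eqref{eqPS} have order at most $k\leqslant2k-2$. The group $H$ fixes two points, so it contains no nontrivial unipotent element. The first assertion thus follows from Proposition \ref{propExpansion}.

We next show that $\Theta(\cR^1(\PP(F_\infty)))=M^2$. If $\cC=\emptyset$, this is Proposition \ref{propSurjective}, so assume $\cC\neq\emptyset$. Comparing \eqref{eqExact} for $j=1$ and $j=2k-1$ gives
\[
\cR/\cR^1(\cC)\cong Y\coloneqq\bigoplus_{x\in\cC}N/N_x^1 .
\]
The coinvariants of $Y$ are $Y_\Gamma=\bigoplus_{x\in\Gamma\backslash\cC}(N/N_x^1)_{\Gamma_x}$. For $x\in\cC$, let $P_x\in V$ be a nonzero element vanishing to order $2k-2$ at $x$; we take $P_\infty=1$. A polynomial with infinitely many periods is constant, so $V^{U_x}=\Ci P_x$. Since $k\geqslant2$, the space $N_x^1$ annihilates $P_x$. The finite sum
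\[
\partial_x(y)\coloneqq\sum_{[\gamma]\in U_x\backslash\Gamma}(\gamma y)_x(P_x)
\]
therefore defines a linear form on $Y_\Gamma$. It vanishes on the summands belonging to the other cusps. We claim that it is injective on $(N/N_x^1)_{\Gamma_x}$. The dual of this summand is contained in $V^{\Gamma_x}\subset\Ci P_x$, so the summand is zero unless $\Gamma_x$ fixes $P_x$. In that case it is a line, on which $\partial_x$ is given by $n\mapsto[\Gamma_x:U_x]\,n(P_x)$. This is nonzero by Lemma \ref{lemLattice}(i).

Now let $\omega\in M^2$, and write $\omega=\Theta\eta$ with $\eta\in\cR$. When $\infty\in\cC$, formula \eqref{eqCoefficient} and the residue theorem give $c_1(\Theta\eta)=-\partial_\infty(\eta)$. Applying this at each cusp, we find that all $\partial_x(\eta)$ vanish. So $\eta$ has image zero in $Y_\Gamma$, that is,
\[
\eta=\eta'+\sum_i(\gamma_i\eta_i-\eta_i)
\]
with $\eta'\in\cR^1(\cC)$, $\eta_i\in\cR$ and $\gamma_i\in\Gamma$. Then $\omega=\Theta\eta'$.

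Finally, let $S$ be dense, and let $\Lambda$ be a linear form on $M^2$ that vanishes on $\Theta(\cR^1(S))$. As $M^2$ is finite-dimensional, $\Lambda$ is a linear combination of evaluations at points of $\Omega$. By Lemma \ref{lemConvergence}(i), $\Lambda(\Theta s)=0$ for every product $s$ with $2k$ distinct endpoints in $\PP(F_\infty)$. Hence $\Lambda=0$.
\end{proof}

\subsection{Prescribed exponents and closed geodesics}

Fix $\mathbf{k}$, and let $m_1,\ldots,m_{2r}$ be the numbers $k_1,k_1,\ldots,k_r,k_r$ in some order. For $\mathbf{y}=(y_2,\ldots,y_{2r})$ put
\[
\Psi(z;a,\mathbf{y})\coloneqq(z-a)^{-m_1}\prod_{h=2}^{2r}(z-y_h)^{-m_h}.
\]
When $a$ and the $y_h$ are distinct points of $F_\infty$, the form $\Psi\,(\dz)^k$ is a nonzero multiple of a product with exponents $\mathbf{k}$. With $w_h=1/(y_h-a)$, the principal part of $\Psi$ at $z=a$ is
\begin{equation}\label{eqPrincipal}
\prod_{h\geqslant2}(a-y_h)^{-m_h}\sum_{j=0}^{m_1-1}B_j(w_2,\ldots,w_{2r})\,(z-a)^{j-m_1},
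\end{equation}
where $B_j$ is the homogeneous polynomial
\[
B_j\coloneqq\sum_{j_2+\cdots+j_{2r}=j}\ \prod_{h\geqslant2}\binom{m_h+j_h-1}{j_h}w_h^{j_h}\in\mathbb{F}_p[w_2,\ldots,w_{2r}].
\]
Thus \textbf{(R)} says that $B_{m_1-1}\neq0$ for some ordering. It holds if some $k_i=1$, and fails if $p$ divides every $k_i$. For $r=1$ it is equivalent to $p\nmid\binom{2k-2}{k-1}$.

\begin{theorem}\label{thmExponents}\hfill
\begin{enumerate}
\item[\textnormal{(i)}] Suppose that \textnormal{\textbf{(R)}} holds. Then the Poincar\'e series with exponents $\mathbf{k}$ span $M^2$. If $r\geqslant2$, it is enough to take $H$ trivial and distinct endpoints. If $r=1$, it is enough to take the series
\[
\theta_\delta\coloneqq\sum_{[\gamma]\in\Gamma/\langle\delta\rangle}\gamma\big(s(z;a,b)^k\big),
\]
where $\delta\in\Gamma^1$ is hyperbolic, with repelling and attracting fixed points $a$ and $b$.
\item[\textnormal{(ii)}] Suppose that \textnormal{\textbf{(R)}} fails, and that the stabilizer of some vertex consists of scalar matrices on which $\det^l$ is trivial. Then the Poincar\'e series with exponents $\mathbf{k}$ do not span $M^2$.
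\end{enumerate}
\end{theorem}

\noindent The case $r=1$ requires a lemma on affine actions.

\begin{lemma}\label{lemAffine}
Assume $p\nmid\binom{2k-2}{k-1}$. Let $\Gamma^1$ act on an affine space $\mathbb{A}$ with direction $V$, the linear part being the given action on $V$. If every hyperbolic element has a fixed point in $\mathbb{A}$, then $\Gamma^1$ has a fixed point.
\end{lemma}

\begin{proof}
A matrix $g\in\SL_2(\Ci)$ with $gz=\mu z$ multiplies $z^j\in V$ by $\mu^{k-1-j}$. In characteristic $p$, every element of infinite order is conjugate to such a matrix, with $\mu$ not a root of unity. For $g$ of infinite order, $(g-1)V$ is therefore the kernel of the endomorphism
\[
\Pi_g\coloneqq\prod_{j=1}^{k-1}\big(g+g^{-1}-\tr(g^{2j})\big)
\]
of $V$; here $\tr$ is the trace of a $2\times2$ matrix.

Choose an origin in $\mathbb{A}$. This embeds $\Gamma^1$ in $V\rtimes\SL_2(\Ci)$, where $(P,g)$ acts by $\phi\mapsto g\phi+P$. Let $\mathcal{G}$ be the Zariski closure of $\Gamma^1$. By Lemma \ref{lemLattice}(iii), $\mathcal{G}$ maps onto $\SL_2(\Ci)$, and the polynomial identity
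\[
\big(\tr(g)^q-\tr(g)\big)\,\Pi_gP=0
\]
holds on $\Gamma^1$. It therefore holds on $\mathcal{G}$. So if $(P,g)\in\mathcal{G}$ and $g$ has infinite order, then $P\in(g-1)V$, and $(P,g)$ has a fixed point.

It follows that the translations in $\mathcal{G}$ lie in $\bigcap_g(g-1)V$, where $g$ runs over the elements of infinite order. This subspace is stable under $\SL_2(\Ci)$. If it were nonzero, it would contain a nonzero vector fixed by the upper unipotent group. It would thus contain $1$, and hence $(z+1)^{2k-2}$. But for diagonal $g$, the elements of $(g-1)V$ have no term in $z^{k-1}$. This contradicts $p\nmid\binom{2k-2}{k-1}$. Hence $\mathcal{G}\to\SL_2(\Ci)$ is bijective, and the action of $\Gamma^1$ extends to the abstract group $\SL_2(\Ci)$.

Let $D$ be the diagonal subgroup. The fixed points of one element of $D$ of infinite order form a line $L$ with direction $z^{k-1}$, which is stable under $D$. For $\phi\in L$ and any $g\in D$ of infinite order, we have $g\phi-\phi\in\Ci z^{k-1}\cap(g-1)V=0$. Such elements generate $D$, so $L$ is the set of fixed points of $D$.

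Let $\tau_b\coloneqq\begin{psmallmatrix}1&-b\\0&1\end{psmallmatrix}$ and $P_b\coloneqq\tau_b\phi-\phi$, where $\phi\in L$. Adding $\beta z^{k-1}$ to $\phi$ adds $\beta$ to $P_1(0)$, so we may assume $P_1(0)=0$. Conjugating by $D$, we get $P_b(0)=0$ for all $b$. Setting $z=0$ in the relation $P_{b+b'}(z)=P_b(z)+P_{b'}(z+b)$ gives $P_{b'}(b)=0$ for all $b,b'$. Thus $\phi$ is fixed by all upper triangular matrices.

The matrix $w=\begin{psmallmatrix}0&-1\\1&0\end{psmallmatrix}$ normalizes $D$, so $w\phi=\phi+\beta z^{k-1}$ for some $\beta$. The matrix $u=w\tau_1$ has order $3$ and permutes $\infty,0,1$ cyclically. Hence
\[
0=u^3\phi-\phi=\beta(1+u+u^2)z^{k-1}.
\]
The element $z^{k-1}\in V$ vanishes at $0$ and $\infty$, so its images under $u$ and $u^2$ vanish at $1$. Evaluating at $1$ gives $\beta=0$. Therefore $\phi$ is fixed by $\SL_2(\Ci)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmExponents}]
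(i) Let $\Lambda$ be a linear form on $M^2$ that vanishes on the indicated series. Let $\mathbb{A}$ be the set of linear forms on $\cD^1(\cS)$ whose restriction to $\cR^1(\cS)$ is $\Lambda\circ\Theta$. By \eqref{eqExact}, it is a $\Gamma$-stable affine space with direction $V$.

The dual of $N_x^1$ is the fibre at $x$ of the line bundle of $(1-k)$-forms. An element $\phi\in\mathbb{A}$ is thus a set-theoretic section of this bundle over $\cS$. A hyperbolic element acts on the fibre at each of its fixed points by a scalar of absolute value different from $1$. So if $\Gamma^1$ fixes some $\phi\in\mathbb{A}$, then $\phi=0$, and $\Lambda=0$ by Theorem \ref{thmSpan}. It remains to find a fixed point.

\smallskip
\noindent\textbf{First case: $r=1$.} Let $\delta\in\Gamma^1$ be hyperbolic, and choose the coordinate so that $\delta z=\mu z$ with $|\mu|<1$. Let $n_\delta\in N$ be the linear form giving the coefficient of $z^{k-1}$. It is fixed by $\delta$, and its kernel is $(\delta^{-1}-1)V$. Choose $\tilde n\in\cD^1(\cS\setminus\{0,\infty\})$ with $\Sigma\tilde n=n_\delta$. By \eqref{eqExact}, $\tilde n-[\infty]\otimes n_\delta$ is a rational form $\omega_0=h(z)(\dz)^k$. Here $h$ is regular at $0$, and $h(z)=z^{-k}+O(z^{-2k})$ at infinity. Consequently
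\[
\delta^m\omega_0=\mu^{-mk}h(\mu^{-m}z)(\dz)^k
\]
tends to $s(z;\infty,0)^k$ as $m\to+\infty$, and to $0$ as $m\to-\infty$.

Put $\eta\coloneqq\delta\omega_0-\omega_0=\delta\tilde n-\tilde n\in\cR^1(\cS)$. The sum $\sum_{m\in\mathbb{Z}}\delta^m\eta$ telescopes to $s(z;\infty,0)^k$, so $\Theta\eta=\theta_\delta$. For $\phi\in\mathbb{A}$ we obtain
\[
0=\Lambda(\theta_\delta)=\phi(\delta\tilde n-\tilde n)=n_\delta(\delta^{-1}\phi-\phi).
\]
Thus $\delta^{-1}\phi-\phi\in(\delta^{-1}-1)V$, which means that $\delta$ has a fixed point in $\mathbb{A}$. We conclude by Lemma \ref{lemAffine}.

\smallskip
\noindent\textbf{Second case: $r\geqslant2$.} Order the $m_h$ so that $B_{m_1-1}\neq0$. Treat $a$ as an indeterminate, and let $\mathbf{y}$ run over the tuples of distinct points of $\cS\setminus\{\infty\}$. We claim that $(z-a)^{-1}$ lies in the $\Ci(a)$-span of the principal parts \eqref{eqPrincipal}. Indeed, suppose that a $\Ci(a)$-linear form annihilates them, and takes the value $\beta_j$ on $(z-a)^{j-m_1}$. Since $\cS$ is infinite, the polynomial $\sum\beta_jB_j$ is zero. Its homogeneous component of degree $m_1-1$ gives $\beta_{m_1-1}=0$, as required.

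We thus obtain a finite sum
\[
\Xi(z,a)=\sum_i\xi_i(a)\,\Psi(z;a,\mathbf{y}^{(i)}),\qquad\xi_i\in\Ci(a),
\]
with principal part $(z-a)^{-1}$ at $z=a$. Let $Q$ be a polynomial of degree $2k-1$ with distinct roots in $\cS$, and put
\[
E(z,a)\coloneqq\frac{Q(a)}{(z-a)Q(z)}.
\]
The difference $E-\Xi$ has no pole at $z=a$, and its other poles in $z$ do not depend on $a$. So we can write
\[
E(z,a)-\Xi(z,a)=\sum_\nu\zeta_\nu(a)\,h_\nu(z),
\]
with finitely many $h_\nu\in\Ci(z)$ and linearly independent $\zeta_\nu\in\Ci(a)$. Each $h_\nu$ is a linear combination of specializations of $E-\Xi$ at points $a\in\cS$. Hence $\Theta(h_\nu(\dz)^k)$ converges and lies in $M^2$.

Choose $\phi\in\mathbb{A}$ vanishing at the roots of $Q$; this is possible as $\dim V=2k-1$. Since $\Lambda$ annihilates the series with exponents $\mathbf{k}$, for all but finitely many $a\in\cS$ we have
\[
\phi(a)=\Lambda\Theta\big(E(z,a)(\dz)^k\big)=\sum_\nu\zeta_\nu(a)\,\Lambda\Theta\big(h_\nu(\dz)^k\big).
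\]
So $\phi$ agrees, outside a finite set, with a rational $(1-k)$-form $R$. For $\gamma\in\Gamma$, the rational form $\gamma R-R$ must then equal $\gamma\phi-\phi\in V$. The poles of $R$ therefore form a finite $\Gamma$-stable set, which is empty by Zariski density. Thus $R\in V$, and $\phi-R\in\mathbb{A}$ is fixed by $\Gamma$.

\smallskip
\noindent(ii) We may assume that the vertex in question is $v_0$. Let $e$ be the edge from $v_0$ to $v_{-1}$, and put $\Lambda(\omega)\coloneqq(\res_e\omega)(1)$. Since \textbf{(R)} fails, $\Lambda$ vanishes on each product with exponents $\mathbf{k}$ and distinct finite endpoints. By continuity, it vanishes on all products with these exponents, and on all their Poincar\'e series.

Now take $s=s(z;\infty,0)\,s(z;T,1)^{k-1}$. Then $\Lambda(s)=(\pi-1)^{k-1}$ has absolute value $1$. The two geodesics have only the vertices $v_0$ and $v_1$ in common. If $\gamma\notin\Gamma_{v_0}$, then $\gamma^{-1}v_0$ is neither of these, by parity. So \eqref{eqNorm} gives $\|\gamma s\|\leqslant q^{\tau-1}$ on the circle $|z|=q^{-\tau}$, where $\tau=1/(2k)$. Cauchy's estimate yields $|\Lambda(\gamma s)|\leqslant q^{k\tau-1}<1$. The group $\Gamma_{v_0}$ fixes $s$ and has order prime to $p$. Therefore $|\Lambda(\Theta s)|=1$, and $\Lambda$ does not vanish on $M^2$.
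\end{proof}

\subsection{The case $\Gamma(\fn)$}\label{subsecGammaN}

From now on $q$ is odd, $\fn\in A$ is monic of positive degree, and $\Gamma=\Gamma(\fn)$. All determinants equal $1$, so we omit the type. We have $\cC=\PP(\Fq(T))$, and $\Gamma_\infty=U_\infty$ is the group of translations by $\fn A$. As $\Gamma$ is normal in $G$, the operator $\Theta$ commutes with pullback by elements of $G$.

We recall the family $\mathcal{P}$ from \cite[\S5.1]{BGP}. A vertex or edge is \emph{stable} if its stabilizer is trivial. The stable vertices are the $G$-translates of the $v_n$ with $0\leqslant n<\deg\fn$, and the stable edges are those with a stable endpoint. A \emph{Kurihara differential} is a product as in \eqref{eqPS} whose geodesics have their endpoints in $\PP(\Fq)$, with no endpoint common to all of them. One chooses a basis of the span of these differentials that consists of Kurihara differentials. One lifts their endpoints to $\PP(\Fq(T))$ so that the geodesics still meet only in $v_0$, translates to each stable vertex of $\Gamma\backslash\cT$, and applies $\Theta$. This gives the \emph{vertex series}. For each stable edge of $\Gamma\backslash\cT$ there is also one \emph{edge series}, whose geodesics meet exactly along a lift of that edge.

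For any such choices, $\mathcal{P}$ has $(2k-1)(g-1)+kc$ members. By \eqref{eqNorm} and \cite[Lemmas 5.1.6 and 5.1.7]{BGP}, they have the following properties.
\begin{enumerate}
\item[(a)] Every member has norm at most $1$ on $\Omega$.
\item[(b)] Over a stable open edge, the series of that edge has norm $1$, and all other members have norm less than $1$.
\item[(c)] Over a stable vertex, the series of that vertex have linearly independent reductions, and the other vertex series have norm less than $1$.
\end{enumerate}

For each cusp $\fc$ choose $\nu_\fc\in\SL_2(A)$ such that $\nu_\fc\infty$ represents $\fc$. For $2\leqslant m\leqslant k-1$ put
\[
s_m\coloneqq s(z;\infty,0)^m\prod_{i=1}^{k-m}s(z;\fn T^{2i-1},\fn T^{2i}),
\qquad
Q_{\fc,m}\coloneqq\Theta\big((\nu_\fc^{-1})^*s_m\big).
\]
Each $Q_{\fc,m}$ is a Poincar\'e series with $r\geqslant2$ and distinct endpoints.

\begin{theorem}\label{thmBasis}
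The span of the Poincar\'e series of weight $2k$ for $\Gamma(\fn)$ has dimension $(2k-1)(g-1)+(2k-2)c$. The family $\mathcal{P}$ together with the $(k-2)c$ series $Q_{\fc,m}$ is a basis of it.
\end{theorem}

\begin{proof}
The span is $M^2_{2k}(\Gamma(\fn))$ by Theorem \ref{thmSpan}. The Riemann--Roch theorem gives the stated dimension \cite[\S4]{BGP}. It remains to prove linear independence.

The partial fraction decomposition of $s_m/(\dz)^k$ has the form
\[
\sum_{j=1}^m\frac{\beta_j}{z^j}+\sum_{0\neq b\in\fn A}\frac{\beta'_b}{z-b},
\qquad\beta_m\neq0,\quad\beta_1+\sum_b\beta'_b=0 .
\]
By Lemma \ref{lemConvergence}(ii), we may apply $\Theta$ term by term. The terms of order one cancel, because translation by $b$ lies in $\Gamma$. After a triangular change, we can therefore replace $Q_{\fc,m}$ by
\[
Q'_{\fc,m}\coloneqq\Theta\big((\nu_\fc^{-1})^*\eta_m\big),
\qquad\eta_m\coloneqq(\pi\fn)^{m-k}z^{-m}(\dz)^k .
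\]
Put $\rho\coloneqq|\fn|/q$, so that
\begin{equation}\label{eqEta}
\|\eta_m\|(z)=\big(|z|_i/\rho\big)^{k-m}\big(|z|_i/|z|\big)^m .
\end{equation}
Let $|z|_i\geqslant1$ and $h\in G$. Then $|hz|_i=|z|_i$ if $h\infty=\infty$, and $|hz|_i\leqslant|z|_i^{-1}$ otherwise. We draw two consequences, for rational $\tau$ with $0<\tau<1/k$.

First, a point lying over the $\tau$-neighbourhood of a stable vertex is a $G$-translate of some $z$ with $1\leqslant|z|_i\leqslant\rho q^\tau$. By \eqref{eqEta}, at all such points
\begin{equation}\label{eqNearStable}
\|Q'_{\fc,m}\|\leqslant q^{k\tau}.
\end{equation}

Second, let $|z|=\rho q^\tau$. The terms of $Q'_{\fc',m}$ have norm $\|\eta_m\|(hz)$ at $\nu_\fc z$, where $h\in\nu_{\fc'}^{-1}\Gamma\nu_\fc$. This norm is less than $1$ if $h\infty\neq\infty$. If $h\infty=\infty$, then $\fc'=\fc$ and $h$ is the translation by some $b\in\fn A$. For $b\neq0$, the norm is at most $q^{k\tau-m}<1$. Hence
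\begin{equation}\label{eqNearCusp}
\|Q'_{\fc,m}\|(\nu_\fc z)=q^{(k-m)\tau},
\qquad
\|Q'_{\fc',m}\|(\nu_\fc z)<1\quad\text{for }\fc'\neq\fc .
\end{equation}

Suppose now that
\[
\omega\coloneqq\sum_{P\in\mathcal{P}}\mu_PP=\sum_{\fc,m}\kappa_{\fc,m}Q'_{\fc,m},
\]
and let $\mu$ and $\kappa$ be the largest absolute values of the coefficients on the two sides (with $\kappa=0$ if $k=2$). If $\mu$ is attained at an edge series, then $\|\omega\|=\mu$ over that whole open edge, by (b). Otherwise $\|\omega\|=\mu$ at some point over a stable vertex, by (a) and (c). In either case, letting $\tau\to0$ in \eqref{eqNearStable} gives $\mu\leqslant\kappa$.

If $\kappa>0$, choose a cusp $\fc$ at which $\kappa$ is attained. Choose $\tau$ so that the nonzero numbers among the $|\kappa_{\fc,m}|q^{(k-m)\tau}$ are distinct. Then \eqref{eqNearCusp} gives $\|\omega\|(\nu_\fc z)>\kappa\geqslant\mu$, contrary to (a). Thus $\kappa=\mu=0$.
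\end{proof}

\section{Orders of vanishing at the cusps}\label{secOrders}

\subsection{The two conjectures}

We keep the notation of \S\ref{subsecGammaN}. For a Kurihara differential $s$ and $\alpha\in\PP(\Fq)$, let $p_\alpha\leqslant k-1$ be the order of the pole of $s$ at $\alpha$. The conjectures of \cite{BGP} are as follows.
\begin{itemize}
\item \emph{Conjecture 5.1.11.} The series $\Theta s$ vanishes at $\alpha$ to order at least $2k-p_\alpha$, with equality if all the pole orders are at most $q-1$.
\item \emph{Conjecture 5.1.12.} Each member of $\mathcal{P}$ vanishes to order at least $k+1$ at every cusp, except that the series of the stable edge leading into a cusp has order exactly $k$ at that cusp.
\end{itemize}

\begin{theorem}\label{thmOrders}\hfill
\begin{enumerate}
\item[\textnormal{(i)}] Let $s$ be a Kurihara differential and $\alpha\in\PP(\Fq)$. If all poles of $s$ other than $\alpha$ are simple, then $\Theta s$ vanishes to order exactly $2k-p_\alpha$ at $\alpha$.
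\item[\textnormal{(ii)}] Let $s=s(z;\infty,0)^{k-1}s(z;1,-1)$. Then $\Theta s$ vanishes at $\infty$ to order exactly $2$ if $k$ is odd, and exactly $3$ if $k$ is even.
\item[\textnormal{(iii)}] Let $k=2$, let $L\neq\fn$ be a monic polynomial of degree $1$, and let $s=s(z;\infty,0)\,s(z;1,-1+1/L)$. Then $\Theta s$ vanishes to order exactly $2$ at $\infty$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corConj}
For every odd $q$ and every $\fn$, Conjecture \textnormal{5.1.11} holds if and only if $k=2$. For every $k\geqslant2$, there is a choice of $\mathcal{P}$ for which Conjecture \textnormal{5.1.12} fails. The family $\mathcal{P}$ is a basis of $M^k_{2k}(\Gamma(\fn))$ for all choices if and only if $k=2$.
\end{corollary}

\begin{proof}
For $k=2$ all poles of a Kurihara differential are simple, so (i) proves Conjecture 5.1.11. For $k\geqslant3$ the series in (ii) vanishes to order less than $k$, whereas $2k-p_\infty=k+1$. The series in (ii) and (iii) can be taken as vertex series at $v_0$, since any Kurihara differential can be included in the chosen basis. This gives the remaining negative assertions. The last assertion for $k=2$ is Theorem \ref{thmBasis}.
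\end{proof}

\begin{remark}
Conjecture 5.1.12 places no restriction on the choices made in constructing $\mathcal{P}$. We do not claim that its conclusion fails for every choice. It does fail for the explicit choice in \cite[Example 5.1.10]{BGP}; see Remark \ref{remExample}.
\end{remark}

\subsection{Proof of Theorem \ref{thmOrders}}

Write
\[
e(z)\coloneqq e_{\fn A}(z)=\sum_{i\geqslant0}\alpha_iz^{q^i},
\qquad e(z)^2=\sum_j\beta_jz^j .
\]
The function $e$ has $q^{i+1}-q^i$ zeros of absolute value $q^i|\fn|$. Its Newton polygon gives $\alpha_0=1$ and $|\alpha_{i+1}|=|\alpha_i|\,(q^i|\fn|)^{-(q^{i+1}-q^i)}$. In particular
\begin{equation}\label{eqAlpha}
|\alpha_1|=|\fn|^{1-q},\qquad0<|\alpha_{i+1}|<|\alpha_i|^2 .
\end{equation}
As $q$ is odd, $\beta_j$ is nonzero exactly when $j=q^i+q^{i'}$, and then $|\beta_j|=|\alpha_i\alpha_{i'}|$. By \eqref{eqAlpha}, the nonzero $|\beta_j|$ decrease strictly with $j$. We also have $|e(y)|<|\fn|$ for $y\in F_\infty$: by periodicity we may assume $|y|<|\fn|$, and then $|e(y)|=|y|$.

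The next lemma compares the coefficients of $\Theta\omega$ with the contribution of the trivial coset in \eqref{eqCoefficient}.

\begin{lemma}\label{lemEstimate}
Let $\omega=\Psi(z)(\dz)^k$ be the form in Theorem \textnormal{\ref{thmOrders}(ii)} or \textnormal{(iii)}, or the form $z^{-2}(z-1)^{-1}(\dz)^2$. Write $\Psi=\sum_jA_jz^{-j-1}$ near infinity. Then
\begin{align}
\Big|c_2(\Theta\omega)-\sum_i\alpha_iA_{q^i}\Big|&\leqslant|\fn|^{-2}\max_{q^i\geqslant2k-1}|\alpha_i|,\label{eqC2}\\
\Big|c_3(\Theta\omega)-\sum_j\beta_jA_j\Big|&\leqslant|\fn|^{-1}\max_{j\geqslant2k-1}|\beta_j|.\label{eqC3}
\end{align}
\end{lemma}

\begin{proof}
The sums on the left are the contributions of the trivial coset to \eqref{eqCoefficient}. Let $\gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\Gamma$ with $c\neq0$, so that $|c|\geqslant|\fn|\geqslant q$. With $y=z-a/c$, we have for large $|y|$
\[
\Psi_\gamma(z)=(cy)^{-2k}\,\Psi\Big(-\frac dc-\frac1{c^2y}\Big)=\sum_{j\geqslant2k-1}A_{\gamma,j}\,y^{-j-1}.
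\]
We claim that $|A_{\gamma,j}|\leqslant|\fn|^{-2}$. In each case $\Psi$ is a unit of $\mathcal{O}_\infty$ times a product of negative powers of factors $z-x$, where the poles $x\in\mathcal{O}_\infty$ are distinct modulo $\pi$. Suppose that these poles have order at most $m$ and lie at distance at least $\rho$ from $-d/c$, with $\rho\leqslant1$. At most one of them is at distance less than $1$. So the $i$-th Taylor coefficient of $\Psi$ at $-d/c$ has absolute value at most $\rho^{-m-i}$, and
\[
|A_{\gamma,2k-1+i}|\leqslant|c|^{-2k-2i}\rho^{-m-i}.
\]
For $x\in\Fq$, the polynomial $cx+d\equiv1\bmod\fn$ is nonzero. When all finite poles lie in $\Fq$, we can thus take $\rho=1/|c|$ and $m=k$, and the bound is $|c|^{-k-i}$. For $x=-1+1/L$, the polynomial $L(cx+d)\equiv L\bmod\fn$ is nonzero. In case (iii) we can thus take $\rho=1/(q|c|)$ and $m=1$, and the bound is $|c|^{-2}(q/|c|)^{1+i}$. This proves the claim.

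Since $e(z)=e(a/c)+e(y)$, the contributions of $\gamma$ to $c_2$ and $c_3$ are
\[
\sum_i\alpha_iA_{\gamma,q^i}
\qquad\text{and}\qquad
2e(a/c)\sum_i\alpha_iA_{\gamma,q^i}+\sum_j\beta_jA_{\gamma,j}.
\]
The lemma follows, because $|e(a/c)|<|\fn|$ and $|\alpha_i|=|\beta_{q^i+1}|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmOrders}]
(i) Using $\GL_2(\Fq)$, we may assume $\alpha=\infty$. Put $m=2k-p_\infty$, and write
\[
s=\sum_{x\in\Fq}\frac{\rho_x}{z-x}\,(\dz)^k .
\]
The expansion at infinity shows that $A_j\coloneqq\sum_x\rho_xx^j$ is zero for $j<m-1$ and nonzero for $j=m-1$.

Let $f_0(z)(\dz)^k\coloneqq\Theta(z^{-1}(\dz)^k)$. This is a cusp form by Lemma \ref{lemConvergence}(ii) and Proposition \ref{propExpansion}. For $\gamma\notin U_\infty$, the form $\gamma(z^{-1}(\dz)^k)$ has at most a simple pole at $\infty$, so it does not contribute to $c_1$ in \eqref{eqCoefficient}. Hence $c_1(f_0)=1$. Put $\varepsilon\coloneqq e(1)\neq0$, so that $t(z-x)=t/(1-x\varepsilon t)$ for $x\in\Fq$. As $\Theta$ commutes with translation by $x$,
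\[
\frac{\Theta s}{(\dz)^k}=\sum_{x\in\Fq}\rho_xf_0(z-x)
=\sum_{n\geqslant1}\sum_{j\geqslant0}c_n(f_0)\binom{n+j-1}{j}\varepsilon^jA_j\,t^{n+j}.
\]
The lowest term is $\varepsilon^{m-1}A_{m-1}t^m$.

(ii) The order is at least $2$ by Theorem \ref{thmSpan}. Here $\Psi=-2z^{1-k}/(z^2-1)$. Thus $A_j=-2$ if $j\geqslant k$ and $j\equiv k\bmod2$, and $A_j=0$ otherwise.

Suppose that $k$ is odd. Then $\sum_i\alpha_iA_{q^i}=-2\sum_{q^i\geqslant k}\alpha_i$ has absolute value $\max_{q^i\geqslant k}|\alpha_i|$. So $c_2(\Theta s)\neq0$ by \eqref{eqC2}.

Suppose that $k$ is even. Pullback by $z\mapsto-z$ changes the sign of $s$, hence of $\Theta s$, and it also changes the sign of $t$. Therefore $c_2(\Theta s)=0$. On the other hand, $\beta_j=0$ for odd $j$, so $\sum_j\beta_jA_j=-2\sum_{j\geqslant k}\beta_j$. This has absolute value $\max_{j\geqslant k}|\beta_j|$, and $c_3(\Theta s)\neq0$ by \eqref{eqC3}.

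(iii) Put $x=-1+1/L$. Then $A_j=x^{j-1}-1$ for $j\geqslant1$. Thus $A_1=0$ and $|A_j|\leqslant1$ for all $j$, while $A_q=(L^{-q}-L^{-1})/x$ has absolute value $q^{-1}$. By \eqref{eqAlpha}, we have $|\sum_i\alpha_iA_{q^i}|=q^{-1}|\alpha_1|$. The right-hand side of \eqref{eqC2} is at most $q^{-2}|\alpha_1|$. Hence $c_2(\Theta s)\neq0$, and the order is exactly $2$.
\end{proof}

\begin{remark}\label{remExample}
Take $\fn=T$ and $k=2$. In \cite[Example 5.1.10]{BGP}, the series of the edge leading to the cusp $0$ is $\Theta s$ with $s=s(z;\infty,0)\,s(z;1,\pi)$. Let $\eta=z^{-3}(\dz)^2$ and $\gamma=\begin{psmallmatrix}1&0\\-T&1\end{psmallmatrix}\in\Gamma(T)$. Then
\[
s+\pi(\gamma^*\eta-\eta)
=\Big(\frac{\pi-1}{z(z-1)(z-\pi)}-\frac{\pi}{z^2(z-\pi)}\Big)(\dz)^2
=-\frac{(\dz)^2}{z^2(z-1)}.
\]
By Lemma \ref{lemConvergence}(ii), it follows that $\Theta s=-\Theta\big(z^{-2}(z-1)^{-1}(\dz)^2\big)$. For the last form, $A_1=0$ and $A_j=1$ for $j\geqslant2$. So \eqref{eqC2} gives $|c_2(\Theta s)|=|\alpha_1|=q^{1-q}$. This series therefore vanishes to order exactly $2$ at $\infty$, whereas Conjecture 5.1.12 and the numerical observations reported in \cite{BGP} predict order at least $3$.
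\end{remark}

\end{document}
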